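\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Po}{\mathring{\mathcal{P}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\define}[1]{\textbf{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Equal areas, closed orbits, and the veering polynomial}
\author{Claude}
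\date{Autonomous unpublished manuscript}

\begin{abstract}
Landry, Minsky and Taylor proved that the veering polynomial computes the growth
rate of those closed orbits of a pseudo-Anosov flow without perfect fits which
miss a surface carried by its veering triangulation. We give a short proof of
this theorem, including the fact that the triangulation can be placed transverse
to the flow. The edges of the triangulation are drawn in the flow space by an
equal-area rule. Closed orbits are then compared directly with paths in the flow
graph, with no use of the stable branched surface or of dynamic planes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How many closed orbits of a pseudo-Anosov flow can avoid a transverse surface?
Landry, Minsky and Taylor \cite{LMT23} answered this question for flows without
perfect fits and surfaces carried by the associated veering triangulation. The
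exponential growth rate of these orbits, measured by a cohomology class of the
cut-open manifold, is determined by a root of the \emph{veering polynomial}. This
extends McMullen's theorem on the Teichm\"uller polynomial \cite{McM00} beyond
the fibered case.

Their proof has two long parts. One makes the triangulation transverse to the
flow. The other develops a theory of \emph{dynamic planes} in the stable branched
surface, in order to match closed orbits with cycles of a finite graph and to
keep the matching homotopies away from the surface. In this paper we replace both
parts by short arguments about rectangles in the flow space.

\subsection{Growth rates}
Throughout, $\phi$ is a pseudo-Anosov flow on a closed oriented $3$-manifold
$\ol M$, with no perfect fits and at least one singular orbit. The complement $M$
of the singular orbits has the Agol--Gu\'eritaud veering triangulation $\tau$,
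which we place in any position transverse to $\phi$ (see
Theorem~\ref{th:transverse} below).

Let $S$ be a surface carried by $\tau^{(2)}$, possibly disconnected or empty, and
let $W$ be a component of $M|S$, the manifold $M$ cut along $S$. Write $\OO_W$
for the set of closed orbits in $W$, multiples included. An \define{unstable
prong curve} is a core curve of an unstable half-leaf of a singular orbit, taken
close to that orbit and oriented like it. A class $\xi\in H^1(W;\R)$ is
\define{positive} if it is positive on $\OO_W$ and on the unstable prong curves
that lie in $W$. The veering polynomial $V_W\in\Z[H_1(W)/\mathrm{torsion}]$ and
its specialization $V_W^\xi(u)$ are recalled in Section~\ref{sec:graph}.

\begin{thm}[Growth rates; Landry--Minsky--Taylor]\label{th:growth}
For every positive class $\xi\in H^1(W;\R)$ the limit
\[
\gr_W(\xi)=\lim_{L\to\infty}\#\{\gamma\in\OO_W:\xi(\gamma)\le L\}^{1/L}
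\]
exists, and $1/\gr_W(\xi)$ is the smallest positive root of $V_W^\xi(u)$.
Furthermore, $\gr_W(\xi)>1$ exactly when $W$ contains infinitely many primitive
closed orbits.
\end{thm}

This is the main theorem of \cite{LMT23}, in the general form of
\cite[Theorem 7.2 and Proposition 7.7]{LMT23}. When $\OO_W$ is empty there is
nothing to count and the formula needs a convention. We will see that $V_W^\xi$
is then a possibly empty product of factors $1-u^a$ with $a>0$, and we take both
the growth rate and the root to be $1$.

\subsection{Transversality and coding}
The setting of Theorem~\ref{th:growth} depends on the following result, which we
also reprove.

\begin{thm}[Transversality; Landry--Minsky--Taylor]\label{th:transverse}
The triangulation $\tau$ has a transverse position in $M$, that is, one in which
orbits of $\phi$ cross each tetrahedron from its bottom faces to its top faces.
\end{thm}

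Transversality is meant topologically; the definition is in
Section~\ref{sec:transverse}. The smooth positions of \cite[Section 5]{LMT23} are
special cases, so our proof of Theorem~\ref{th:growth} applies to them.

Three observations account for the shortness of the proofs.

\emph{Diagonals can be defined by area.} The main difficulty in
Theorem~\ref{th:transverse} is to draw diagonals equivariantly in certain
rectangles of the flow space, so that those belonging to one face do not cross.
The flow space has no straight lines. But a point of a Euclidean rectangle lies
on a diagonal exactly when the two complementary rectangles that it cuts off have
equal area (compare Euclid, \emph{Elements} I.43), and the flow space does have
an invariant area. Disjointness of the resulting diagonals is a single
inequality, \eqref{eq:gnomon}.

\emph{Orbits cross a lift of $S$ in only one direction.} A tetrahedron whose
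rectangle contains a periodic orbit meets both the stable and the unstable leaf
of that orbit. If the orbit misses $S$, it follows that no lift of $S$ separates
it from the tetrahedron. This gives the homotopies in $W$.

\emph{An exact coding is unnecessary.} It is easy to see that some multiple
$\gamma^k$ of a closed orbit is coded by a cycle of the flow graph, and harder to
control $k$. We cut that cycle into $k$ paths instead. One of them has weight at
most $\xi(\gamma)$, and it determines $\gamma$ up to boundedly many choices. In
particular we neither need nor reprove the almost bijective coding of
\cite[Theorem 6.1]{LMT23}.

\subsection{Connections to previous work}
Veering triangulations are due to Agol \cite{Ago11}, their construction from
rectangles to Gu\'eritaud \cite{Gue16} and Agol--Gu\'eritaud, and the flow graph
and veering polynomial to Landry--Minsky--Taylor \cite{LMT24}. We use no lemma of
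\cite{LMT23}, but we keep several of its ideas: the comparison of rectangles with
flow time through equivariant sections, the plan of first drawing diagonals and
then building a fiberwise homeomorphism, the passage from a cycle to a closed
orbit by intersecting rectangles, and the final appeal to \cite{McM15}. Our
fiberwise homeomorphism is a form of averaging along orbits, a device that goes
back at least to Fuller \cite{Ful65} and appears in \cite{LMT23} as a
convolution.

The closest later work on transversality is that of Tsang \cite{Tsa26}, who
obtains a finer \emph{steady} position. He starts from anchors and buoys, as in
\cite{LMT23}, pulls the diagonals tight in the flat structure of a Birkhoff
section, and then perturbs them. We also use a Birkhoff section, but only as a
source of an invariant measure. On the side of coding, Agol and Tsang \cite{AT24}
build from a veering triangulation a flow with a Markov partition encoded by the
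reduced flow graph, and Alfieri and Tsang \cite{AT25} relate polynomial
invariants of the triangulation to zeta functions. These results are not used
here, although Section~\ref{sec:coding} follows the familiar pattern of Markov
codings \cite{Bow73}.

Our external inputs are the classical properties of pseudo-Anosov flows in
Fact~\ref{fact:flow}, the construction of $\tau$, and Perron--Frobenius theory
in the form of Theorem~\ref{th:PF}.

\subsection{Outline of paper}
Section~\ref{sec:background} collects the background and compares the order on
rectangles with flow time. Theorem~\ref{th:transverse} is proved in
Section~\ref{sec:transverse}. Section~\ref{sec:coding} passes between cycles and
closed orbits in $M$, and Section~\ref{sec:cut} does so in $W$. The count that
proves Theorem~\ref{th:growth} is in Section~\ref{sec:count}.

\section{Rectangles, the triangulation, and the flow graph}
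\label{sec:background}

This section fixes notation and states the results that we quote. Its one lemma,
Lemma~\ref{lem:time}, is used in both halves of the paper.

\subsection{The flow space}
Let $\check M$ and $\wt M$ be the universal covers of $\ol M$ and $M$, and give
$\check M$ a metric lifted from $\ol M$. The space $\QQ$ of orbits in $\check M$
is a plane with transverse singular stable and unstable foliations
\cite[Proposition 4.1]{FM01}. The space $\Po$ of orbits in $\wt M$ is the
universal cover of the complement of the singularities in $\QQ$. Adding the
branch points, also called singularities, gives a branched cover $\PP\to\QQ$. We
write $q$ for both projections to orbit spaces. Fix an identification
$\check M=\QQ\times\R$ in which the flow is translation, and lift it to
$\wt M=\Po\times\R$. Deck transformations preserve differences of the second
coordinate along orbits.

A \define{rectangle} in $\QQ$ or $\PP$ is an embedded copy of $[0,1]^2$, with no
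singularity in its interior, whose vertical segments are stable and whose
horizontal segments are unstable. Rectangles of $\PP$ project homeomorphically to
rectangles of $\QQ$.

\begin{fact}[Classical properties of $\phi$]\label{fact:flow}\leavevmode
\begin{enumerate}
\item A stable and an unstable leaf of $\QQ$ meet at most once. A leaf contains
at most one periodic point, and singularities are periodic. The orbits in the
stable (unstable) leaf of a closed orbit converge to it in forward (backward)
time.
\item Let $K\subset\check M$ be a continuous section over a rectangle $R$, and
let $\epsilon>0$. There is $T$ such that, for $x\in K$ and $t\ge T$, the point
$\phi_t(x)$ is within $\epsilon$ of every orbit in the vertical segment of $R$
through $q(x)$.
\item The group $\pi_1(\ol M)$ is torsion free, and a nontrivial element fixes at
most one point of $\QQ$.
\item The flow has a Birkhoff section: a compact surface bounded by closed
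orbits, with embedded interior transverse to $\phi$, which meets every orbit in
bounded time. Its first return map is pseudo-Anosov, with invariant foliations
cut out by those of $\phi$.
\end{enumerate}
\end{fact}

Items (1) and (2) are basic consequences of the definition; see
\cite[Section 4]{FM01} and \cite{BM}. Uniqueness of fixed points in (3) follows
from \cite[Theorem 4.8]{Fen99}, as there are no perfect fits. For (4), our
hypotheses make $\ol M$ atoroidal \cite{Fen03}, so $\phi$ is transitive
\cite[Proposition 2.7]{Mos92}, and transitive flows have such sections by Fried
\cite{Fri83} and Brunella \cite{Bru95}.

An \define{edge rectangle} has singularities at two opposite corners, and a
\define{maximal rectangle} has one in the interior of each side. By
Fact~\ref{fact:flow}(1) they contain no other singularities, and by
Fact~\ref{fact:flow}(3) their stabilizers are trivial.

A \define{vertical strip} of $[0,1]^2$ is a subrectangle $[x,x']\times[0,1]$, and
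horizontal strips are defined likewise. For distinct maximal rectangles write
$R<R'$ if some vertical strip of $R$ is a horizontal strip of $R'$. This strip is
then all of $R\cap R'$, since transverse leaves meet at most once. If
$R<R'<R''$, intersecting the two strips in $R'$ shows that
\begin{equation}\label{eq:between}
R<R''\qquad\text{and}\qquad R\cap R''\subset R'.
\end{equation}

\subsection{The veering triangulation}\label{sec:AG}
For each maximal rectangle $R\subset\PP$ take an ideal tetrahedron $\Delta_R$
whose vertices are the four singularities of $R$. Its \define{bottom edge} joins
the singularities in the vertical sides, its \define{top edge} joins the other
two, and its remaining edges are \define{side edges}. Its bottom (top) faces are
the two that contain the bottom (top) edge. Glue two faces when their vertices
span the same rectangle.

By the theorem of Agol and Gu\'eritaud (see \cite[Section 4]{LMT23} or
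\cite{SS24}), the result is a connected $3$-manifold $\wt N$, whose edges
correspond to the edge rectangles and whose quotient by $\pi_1(M)$ is a finite
veering triangulation $\tau$. In particular the triangulation is taut. Thus top
faces are glued to bottom faces, each edge is the top edge of one tetrahedron and
the bottom edge of one, and the other tetrahedra around the edge form two
\define{fans}, each stacked from the former to the latter.

A top face or top edge of $\Delta_R$ spans a vertical strip of $R$, and a bottom
face or bottom edge spans a horizontal strip. Hence
\begin{equation}\label{eq:up}
R<R'\quad\text{if a top face or top edge of $\Delta_R$ is a bottom face or bottom
edge of $\Delta_{R'}$.}
\end{equation}

\subsection{The flow graph and its polynomial}\label{sec:graph}
List the singularities of a maximal rectangle $R\subset\PP$ from left to right.
Consecutive ones span three edges of $\Delta_R$: the top edge, and the two side
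edges whose slope has the opposite sign. Each is the bottom edge of a tetrahedron
$\Delta_{R'}$, where $R'$ is the largest vertical extension of its edge
rectangle. We call these three rectangles $R'$ the \define{successors} of $R$.
They satisfy $R<R'$, and they meet $R$ in the three vertical strips between
consecutive singularities. The two singularities in such a strip lie in the
vertical sides of the corresponding successor.

Let $\wt\Phi$ be the graph with an edge from each maximal rectangle to each of
its successors. The quotient $\Phi=\wt\Phi/\pi_1(M)$ is the \define{flow graph}
of \cite{LMT24}. As there, it is embedded with the vertex $R$ in the interior of
$\Delta_R$ and with edges positively transverse to $\tau^{(2)}$. Paths and cycles
are always directed, and cycles need not be primitive.

The \define{Perron polynomial} of a finite directed graph $G$ is
$P_G=\det(I-A)\in\Z[H_1(G)]$, where $A_{ab}$ is the formal sum of the edges from
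$a$ to $b$. The \define{specialization} of a polynomial $P=\sum n_h\cdot h$ at a
real cohomology class $\alpha$ is $P^\alpha(u)=\sum n_hu^{\alpha(h)}$. Let
$\Phi_W$ be the union of the cycles of $\Phi$ that lie in $W$. The
\define{veering polynomial} $V_W$ is the image of $P_{\Phi_W}$ in
$\Z[H_1(W)/\mathrm{torsion}]$. So $V_W^\xi$ is the specialization of $P_{\Phi_W}$
at the restriction of $\xi$.

\begin{theorem}[Perron--Frobenius; {see \cite[Sections 3 and 5]{McM15}}]
\label{th:PF}
Let $G$ be a nonempty finite directed graph which is a union of cycles, and let
$\alpha\in H^1(G;\R)$ be positive on cycles. Then $\alpha$ is represented by
positive weights on the edges, the limit
$\lambda=\lim_{L\to\infty}\#\{\text{cycles }c:\alpha(c)\le L\}^{1/L}$ exists, and
$1/\lambda$ is the smallest positive root of $P_G^\alpha$. Moreover $\lambda>1$
unless $G$ is a disjoint union of circles.
\end{theorem}

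\subsection{Rectangles and flow time}
Choose continuous sections of $\check M\to\QQ$ over the maximal rectangles,
equivariantly. The section over $R$ is the graph of a function
$s_R\colon R\to\R$. A maximal rectangle of $\PP$ inherits the function of its
image in $\QQ$. Away from the singularities, the graphs of these functions form
an equivariant family of sections in $\wt M$.

\begin{lemma}[Order and time]\label{lem:time}
There is $C>0$ with the following properties.
\begin{enumerate}
\item The sections are locally finite in $\check M$ and in $\wt M$. The number
that meet an orbit segment is bounded in terms of its duration.
\item If $\Delta_R$ and $\Delta_{R'}$ share an edge, then $|s_R-s_{R'}|\le C$ on
$R\cap R'$.
\item If $R<R'$, then $s_R\le s_{R'}+C$ on $R\cap R'$.
\item If $\cdots<R_{-1}<R_0<R_1<\cdots$ all contain $z\in\PP$, then
$s_{R_i}(z)\to\pm\infty$ as $i\to\pm\infty$.
\end{enumerate}
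\end{lemma}

\begin{proof}
The sections in $\check M$ are the translates of finitely many compact disks
under a proper cocompact action. This gives (1) in $\check M$, and hence for
their lifts to $\wt M$. Item (2) holds because there are finitely many such pairs
up to the group action.

For (3) we may work in $\check M$. The orbits in the two horizontal sides of $R$
form two disjoint closed sets. So there is $\epsilon>0$ such that no point of the
section over $R$ is within $\epsilon$ of both. By finiteness, one $\epsilon$
serves for all $R$, and one $T$ serves for this $\epsilon$ and all sections in
Fact~\ref{fact:flow}(2). If $R<R'$ and $z\in R\cap R'$, the vertical segment of
$R'$ through $z$ meets both horizontal sides of $R$. Thus every point $(z,t)$
with $t\ge s_{R'}(z)+T$ is within $\epsilon$ of both sets, and so
$s_R(z)<s_{R'}(z)+T$.

In (4) the $R_i$ have distinct images in $\QQ$. Hence $|s_{R_i}(z)|\to\infty$ by
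(1), and (3) determines the sign.
\end{proof}

\section{Placing the triangulation transverse to the flow}\label{sec:transverse}

An equivariant homeomorphism $\wt N\to\wt M$ realizes $\tau$ as a triangulation
of $M$. We call this a \define{transverse position} if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item The projection $q$ maps each edge homeomorphically onto an open arc in the
interior of its edge rectangle, joining the two singular corners.
\item The arcs of the side edges of $\Delta_R$ bound an ideal quadrilateral
$D_R\subset R$. The pair of bottom faces and the pair of top faces each project
homeomorphically onto $D_R$, and $\Delta_R$ is the union of the forward orbit
segments from the first pair to the second.
\end{enumerate}
In this section we prove Theorem~\ref{th:transverse} by constructing such a
homeomorphism $\wt N\to\Po\times\R$ one coordinate at a time.

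\subsection{Step 1: Equal-area diagonals}

\begin{lemma}[An invariant area]\label{lem:area}
There is a locally finite $\pi_1(\ol M)$-invariant Borel measure $\mu$ on $\QQ$
which is positive on nonempty open sets and zero on stable and unstable leaves.
\end{lemma}

\begin{proof}
On a Birkhoff section, the product of the two transverse measures of the return
map is finite, invariant, positive on open sets and zero on leaves. Since return
times are bounded, it suspends to a finite flow-invariant measure on $\ol M$ with
the same properties. The lift to $\check M=\QQ\times\R$ is invariant under
translation, so it has the form $\mu\times dt$.
\end{proof}

We measure subsets of a rectangle of $\PP$ by projecting them to $\QQ$. Give an
edge rectangle $Q$ product coordinates $[0,x_1]\times[0,y_1]$, with singular
corners $(0,0)$ and $(x_1,y_1)$, and set
\[
F_Q(x,y)=\mu\big([0,x]\times[y,y_1]\big)-\mu\big([x,x_1]\times[0,y]\big).
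\]
The \define{diagonal} of $Q$ is the zero set of $F_Q$ in the interior of $Q$. A
different choice of coordinates changes at most the sign of $F_Q$, so the
diagonals form an equivariant family.

\begin{lemma}[Diagonals]\label{lem:diagonals}
The diagonal of $Q$ is the graph of an increasing homeomorphism
$(0,x_1)\to(0,y_1)$. Two edges of a tetrahedron that share a vertex have disjoint
diagonals.
\end{lemma}

\begin{proof}
The function $F_Q$ is continuous because leaves have measure zero. Because open
sets have positive measure, it decreases strictly from positive to negative
values along each interior vertical segment, and increases strictly from negative
to positive values along each interior horizontal segment. The first claim
follows.

Let $Q$ and $Q'$ be the rectangles of two edges as in the second claim. We may
assume that their interiors meet. In suitable coordinates on the maximal
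rectangle, $Q=[0,x_1]\times[0,y_1]$ and $Q'=[0,x_2]\times[0,y_2]$, with the common
singularity at the origin. Neither contains the second singular corner of the
other, so after relabeling $x_2<x_1$ and $y_1<y_2$. At a point $(x,y)$ interior
to both,
\begin{equation}\label{eq:gnomon}
F_{Q'}(x,y)-F_Q(x,y)
=\mu\big([0,x]\times[y_1,y_2]\big)+\mu\big([x_2,x_1]\times[0,y]\big)>0.
\end{equation}
So the two functions have no common zero there.
\end{proof}

Let $a_-,a_+,b_-,b_+$ be the singularities in the left, right, lower and upper
sides of a maximal rectangle $R$. The paths of diagonals $a_-b_-a_+$ and
$a_-b_+a_+$ are graphs over the horizontal coordinate. By
Lemma~\ref{lem:diagonals} the diagonal $a_-a_+$ misses both, so it runs strictly
between them. The two paths therefore bound an ideal quadrilateral $D_R$, which
$a_-a_+$ cuts into two triangles. By symmetry, so does $b_-b_+$.

Choose, equivariantly, continuous functions $\delta_R\ge0$ on the closures of the
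$D_R$ that vanish exactly on the boundary. We take
\[
\Delta_R=\{(z,r):z\in D_R,\ 0\le r\le\delta_R(z)\}
\]
as our model of the tetrahedron, with its bottom divided along $a_-a_+$ and its
top along $b_-b_+$. Each face projects homeomorphically to the triangle bounded
by its three diagonals, and we glue faces by means of these projections. This
gives an equivariant map $p\colon\wt N\to\Po$, namely $p(z,r)=z$.

Locally $p$ is the projection of a product with an interval, on which $dr$ is the
length element. This is clear away from the edges. At an edge, both faces of a
tetrahedron in a fan lie over the same side of the diagonal. The two fans start
from the two top faces of the tetrahedron beneath the edge, so they lie over
opposite sides. Stacking the tetrahedron beneath the edge, the fans, and the
tetrahedron above the edge therefore gives a product neighborhood. We call the
components of the fibers of $p$, oriented by increasing $r$, the
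\define{$p$-leaves}.

\subsection{Step 2: The time coordinate}

\begin{proposition}\label{prop:height}
There is an equivariant homeomorphism $h\colon\wt N\to\wt M$ of the form
$h(x)=(p(x),y(x))$, where $y$ is strictly increasing along $p$-leaves.
\end{proposition}

\begin{proof}
A $p$-leaf exits the interior of a tetrahedron through a top face or the top
edge, and at once enters the interior of the tetrahedron above that face or edge.
The same holds in reverse. By \eqref{eq:up}, the leaf thus runs through a
bi-infinite sequence of tetrahedra with increasing rectangles. For $x\in\wt N$,
let $\Delta_{R(x)}$ be the tetrahedron whose interior contains the points just
after $x$ on its leaf, and set $s(x)=s_{R(x)}(p(x))$. By Lemma~\ref{lem:time}, on
each leaf $s$ is a step function with jumps of size at most $C$, it tends to
$\pm\infty$ at the two ends, and
\begin{equation}\label{eq:coarse}
s(x')\le s(x)+C\qquad\text{whenever }x'<x.
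\end{equation}

We replace $s$ by an average. Let $\rho(t)=\max(t+C,0)$, and for $y\in\R$
integrate along the leaf of $x$ to define
\[
I_-(x,y)=\int_{x'<x}\rho\big(s(x')-y\big)\,dr,\qquad
I_+(x,y)=\int_{x'>x}\rho\big(y-s(x')\big)\,dr.
\]
These functions are finite and continuous. Indeed, given $(x,y)$, choose points
$x_-<x<x_+$ in the interiors of tetrahedra with $s(x_-)<y-2C$ and $s(x_+)>y+2C$.
These inequalities persist on nearby leaves and for nearby $y$. So by
\eqref{eq:coarse} all nearby integrals take place in a product neighborhood of
$[x_-,x_+]$. There they are sums over finitely many tetrahedra $\Delta_R$, and
each term is $\rho(\pm(s_R(p(x))-y))$ times a continuously varying length.

Set $B=I_--I_+$. Since $\rho(t)+\rho(-t)>0$ for all $t$, the function $B$
increases strictly as $x$ moves forward along a leaf. As $y$ grows, $I_-$
decreases and $I_+$ increases, and each does so strictly where it is positive.
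They cannot vanish together, for then $s$ would jump by at least $2C$ at $x$.
Thus $B$ decreases strictly in $y$. By \eqref{eq:coarse}, $I_-$ vanishes at
$y=s(x)+2C$ and $I_+$ vanishes at $y=s(x)-2C$. Hence $B(x,\cdot)$ has a unique
zero $y(x)$, which is continuous in $x$, increases strictly along leaves, and
satisfies
\begin{equation}\label{eq:close}
|y(x)-s(x)|\le 2C.
\end{equation}

The map $h=(p,y)$ is a local homeomorphism, as one sees in product neighborhoods.
It is equivariant because its definition involves only differences of times along
orbits. It is also proper. For if $K\subset\wt M$ is compact and $h(x)\in K$,
then by \eqref{eq:close} the section over $R(x)$ meets $\phi_{[-2C,2C]}(K)$. By
Lemma~\ref{lem:time}(1), $h^{-1}(K)$ lies in finitely many tetrahedra, and the
part of each that lies over $q(K)$ is compact. So $h$ is a covering map. Since
$\wt N$ is connected and $\wt M$ is simply connected, it is a homeomorphism.
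\end{proof}

Conditions (T1) and (T2) hold for $h$ by the construction of $p$. This proves
Theorem~\ref{th:transverse}. From now on $\tau$ is in an arbitrary transverse
position. By \eqref{eq:up}, an orbit in $\wt M$ passes through the interiors of
tetrahedra in increasing order of their rectangles.

\section{Cycles of the flow graph and closed orbits}\label{sec:coding}

In this section we associate a closed orbit or a singular orbit to each cycle of
$\Phi$. The properties of this assignment that we need are listed in
Proposition~\ref{prop:coding}.

A cycle $c$ with $n$ edges lifts to a line $(R_i)_{i\in\Z}$ in $\wt\Phi$ with
$R_{i+n}=gR_i$ for some $g\in\pi_1(M)$. Let $\bar g$ be the image of $g$ in
$\pi_1(\ol M)$.

\begin{lemma}[The fixed point]\label{lem:fixed}
The element $g$ has a unique fixed point $z$ in $R_0$. This point lies in every
$R_i$, and $\bar g$ translates the corresponding orbit of $\check M$ forward.
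\end{lemma}

\begin{proof}
We have $R_0<gR_0$. So for each vertical segment $v$ of $R_0$, the segment $gv$
contains a unique vertical segment of $R_0$. This defines a continuous self-map
of an interval, and a fixed point of it is a segment with $v\subset gv$. In the
same way there is a horizontal segment $v'$ of $R_0$ with $gv'=v'\cap gR_0$. The
point $z=v\cap v'$ lies in $gv\cap gv'$, so $gz=z$. It lies in every $g^kR_0$,
and hence in every $R_i$ by \eqref{eq:between}. By Lemma~\ref{lem:time}(4),
$s_{g^kR_0}(z)\to+\infty$ as $k\to+\infty$, so $\bar g$ translates forward. In
particular $\bar g\ne1$, and uniqueness follows from Fact~\ref{fact:flow}(3).
\end{proof}

Call $c$ \define{peripheral} if $z$ is a singularity, and \define{regular}
otherwise. A regular cycle determines the closed orbit
$\gamma(c)=q^{-1}(z)/\langle g\rangle$, which is homotopic to $c$ in $M$. Note
that $\gamma(c^k)=\gamma(c)^k$.

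\begin{proposition}[Coarse coding]\label{prop:coding}\leavevmode
\begin{enumerate}
\item The peripheral cycles are multiples of finitely many cycles.
\item The map $c\mapsto\gamma(c)$ on regular cycles is uniformly finite-to-one.
\item Every closed orbit in $M$ has a positive multiple of the form $\gamma(c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $c$ is peripheral, the singularity $z$ lies in the strip $R_{i-1}\cap R_i$,
and so in a vertical side of $R_i$. Therefore only one successor of $R_i$
contains $z$. The pair $(R_0,z)$ thus determines the ray $(R_i)_{i\ge0}$, and
with it the primitive cycle underlying $c$. There are finitely many such pairs up
to the group action, which proves (1).

Now let $\gamma$ be a closed orbit in $M$. Choose a lift $q^{-1}(z)$, and let $g$
be the deck transformation that translates it forward by the period of $\gamma$.
Let $X$ be the set of maximal rectangles containing $z$. It is nonempty because
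the orbit meets some tetrahedron, and $X/\langle g\rangle$ is finite by
Lemma~\ref{lem:time}(1). By Fact~\ref{fact:flow}(1), $z$ lies on no singular
leaf. Hence $z$ is interior to each $R\in X$, and exactly one successor of $R$
belongs to $X$.

A cycle $c$ with $\gamma(c)=\gamma$ has a lift $(R_i)$ in $X$ with
$R_{i+n}=gR_i$. The times $s_{R_i}(z)$ run from $-\infty$ to $+\infty$ in steps
of size at most $C$, so one of them lies in $[0,C]$. By Lemma~\ref{lem:time}(1)
the number of possibilities for that $R_i$ is bounded independently of $\gamma$.
We recover $c$ by following successors in $X$ from $R_i$ to $gR_i$. This proves
(2).

Finally, follow successors in $X$ from any starting point. Since
$X/\langle g\rangle$ is finite, we find a nontrivial path from some $R$ to some
$g^kR$. It projects to a cycle $c$. By Lemma~\ref{lem:fixed}, $k>0$ and
$\gamma(c)=\gamma^k$. This proves (3).
\end{proof}

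\section{Cutting along a carried surface}\label{sec:cut}

The class $\xi$ is defined only on $W$, so homotopies in $M$ do not suffice to
compare its values on cycles and on orbits. The goal of this section is the
following.

\begin{proposition}[Homotopies in $W$]\label{prop:homotopy}\leavevmode
\begin{enumerate}
\item A regular cycle $c$ lies in $W$ if and only if $\gamma(c)$ does, and in
that case the two are homotopic in $W$.
\item A peripheral cycle in $W$ is homotopic in $W$ to a positive multiple of an
unstable prong curve lying in $W$.
\end{enumerate}
\end{proposition}

\subsection{Sheets and regions}
That $S$ is carried means that it lies in a thin fibered neighborhood of
$\tau^{(2)}$, transverse to the fibers. The fibers are orbit segments, of
duration less than $1$ say, and sliding along them pushes $S$ onto a union $S'$
of faces. The vertices of $\Phi$ lie outside the neighborhood. Orbits of $\phi$
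and edges of $\Phi$ cross $S$ only positively.

Call a component $\Sigma$ of the preimage of $S$ in $\wt M$ a \define{sheet}, and
a component of the complement of all sheets a \define{region}. Since $\wt M$ is
simply connected, each sheet separates it into a past side and a future side. Two
points lie in the same region exactly when they are on the same side of every
sheet.

An orbit meets a sheet $\Sigma$ at most once, so $q$ embeds $\Sigma$ in $\Po$.
The slide therefore moves $\Sigma$ to an embedded union of faces $\Sigma'$, which
again has a past and a future side. The interior of each tetrahedron lies on one
side of $\Sigma'$. A point that is not swept over by the slide is on the same
side of $\Sigma$ as of $\Sigma'$. This applies to the vertices of $\wt\Phi$, and
to every point $x$ for which $\phi_{[-1,1]}(x)$ misses $\Sigma'$.

Each edge of $\Sigma'$ projects to a properly embedded line in the plane $\Po$,
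and so separates $\Sigma'$. The ideal triangles of $\Sigma'$ are thus glued in
the pattern of a tree, and $\Sigma$ is a plane. By van Kampen's theorem, every
region is simply connected. It follows that two $g$-invariant lines in one
region, each taken modulo $g$, project to loops that are homotopic in $M|S$.

\subsection{Regular cycles}

\begin{lemma}[Same side]\label{lem:side}
Let $\gamma$ be a closed orbit in $M$ that misses $S$, and let
$\wt\gamma=q^{-1}(z)$ be a lift. If $z\in R$, then the vertex of $\wt\Phi$ in
$\Delta_R$ lies in the same region as $\wt\gamma$.
\end{lemma}

\begin{proof}
The point $z$ is interior to $R$. The vertical segment of $R$ through $z$ crosses
the projection of the bottom edge of $\Delta_R$, and the horizontal segment
crosses that of the top edge. Both therefore meet the interior of $D_R$. So the
interior of $\Delta_R$ contains a point $x^s$ of the stable leaf of $\wt\gamma$
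and a point $x^u$ of its unstable leaf.

The orbit $\gamma$ misses $S'$, and so does a tubular neighborhood of $\gamma$.
Let $Y$ be the lift of this neighborhood around $\wt\gamma$. The forward orbit of
$x^s$ and the backward orbit of $x^u$ both enter $Y$. If $\Delta_R$ is on the
future side of some $\Sigma'$, then so is the forward orbit of $x^s$, and hence
so is $\wt\gamma$. If $\Delta_R$ is on the past side, then so is the backward
orbit of $x^u$, and hence so is $\wt\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:homotopy}(1)]
The loops $c$ and $\gamma(c)$ are homotopic in $M$ and cross $S$ only positively.
So if one misses $S$, both do. In that case their $g$-invariant lifts lie in the
same region, by Lemmas~\ref{lem:fixed} and \ref{lem:side}.
\end{proof}

\subsection{Peripheral cycles}

\begin{proof}[Proof of Proposition~\ref{prop:homotopy}(2)]
Let $(R_i)$, $g$ and $z$ be as in Lemma~\ref{lem:fixed}, and let $U$ be the
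$g$-invariant region that contains the lifted cycle. We have seen that $z$ lies
in a vertical side of every $R_i$. The horizontal segments of the $R_i$ issuing
from $z$ are nested and shrink as $i$ grows. So they determine a single open
unstable prong $\ell$ at $z$, and $g\ell=\ell$. As $g$ has no fixed point on
$\ell$, it moves every point of $\ell$ toward $z$. The annulus
$A=q^{-1}(\ell)/\langle g\rangle$ finitely covers an unstable half-leaf of a
singular orbit. Since $\bar g$ translates forward, $g$ represents a positive
multiple of the prong curve of this half-leaf.

The rectangles of the two side edges of $\Delta=\Delta_{R_0}$ at $z$ lie on
opposite sides of $\ell$. By (T1), an initial segment $J=(z,z_0]$ of $\ell$
therefore lies in the interior of $D_{R_0}$. Choose a continuous section $\sigma$
over $J$ with values in the interior of $\Delta$.

Let $v\in J$. For each $k\ge0$ we have $g^kv\in J$, so the orbit $q^{-1}(v)$
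passes through the interior of $g^{-k}\Delta$. The times of these visits tend to
$-\infty$, because the rectangles $g^{-k}R_0$ decrease and the triangulation is
locally finite. Each $g^{-k}\Delta$ contains a vertex of $\wt\Phi$ lying in $U$,
so these tetrahedra are all on the same side of any given $\Sigma'$. An orbit
cannot leave a side and return to it. Hence the whole backward ray from
$\sigma(v)$ is on that side, and
\[
\phi_t(\sigma(v))\in U\qquad\text{for all }v\in J\text{ and }t\le-1.
\]
The compact segment $[gz_0,z_0]\subset J$ meets every $\langle g\rangle$-orbit in
$\ell$. So these rays cover a neighborhood of the backward end of $A$, which is
the end at the singular orbit. Thus the prong curve lies in $W$, and its
$g$-invariant lift in $q^{-1}(\ell)$ lies in $U$, as required.
\end{proof}

\section{Counting closed orbits}\label{sec:count}

We now prove Theorem~\ref{th:growth}. Fix a positive class $\xi\in H^1(W;\R)$. By
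Proposition~\ref{prop:homotopy} it is positive on every cycle of $\Phi_W$, and
$\xi(c)=\xi(\gamma(c))$ when $c$ is regular. Using Theorem~\ref{th:PF}, represent
it by positive weights on the edges of $\Phi_W$. Let $N(L)$ be the number of
closed orbits in $W$, and $Z(L)$ the number of cycles in $\Phi_W$, on which $\xi$
is at most $L$.

\begin{proposition}[Orbits and cycles]\label{prop:count}
There is a constant $K$ such that, for all $L\ge1$,
\[
Z(L)\le K\,N(L)+KL\qquad\text{and}\qquad N(L)\le KL^2\,Z(L+K).
\]
\end{proposition}

\begin{proof}
The first inequality follows from Proposition~\ref{prop:coding}(1) and (2).

For the second, let $\gamma\in\OO_W$ have period $T$. Choose a lift $q^{-1}(z)$,
and let $g$ translate it forward by $T$. By Propositions~\ref{prop:coding}(3) and
\ref{prop:homotopy}(1), there is a cycle $c$ of $\Phi_W$ with
$\gamma(c)=\gamma^k$ for some $k\ge1$. It has weight $k\,\xi(\gamma)$, and it has
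a lift $(R_i)$ with $z\in R_i$ and $R_{i+n}=g^kR_i$. The times
$\theta_i=s_{R_i}(z)$ satisfy $\theta_{i+n}=\theta_i+kT$ and
$|\theta_{i+1}-\theta_i|\le C$. Let $i_j$ be the least $i$ with $\theta_i\ge jT$.
Then
\[
jT\le\theta_{i_j}\le jT+C\qquad\text{and}\qquad
i_0\le i_1\le\dots\le i_k=i_0+n.
\]
These indices cut $c$ into $k$ paths, possibly trivial. One of them, which we
call $\beta(\gamma)$, has weight at most $\xi(\gamma)$. Suppose that its lift
runs from $R=R_{i_j}$ to $R'=R_{i_{j+1}}$. Since $s_{gR}(z)=s_R(z)+T$, we have
\begin{equation}\label{eq:return}
|s_{gR}(z)-s_{R'}(z)|\le C.
\end{equation}

We claim that $\gamma\mapsto\beta(\gamma)$ is uniformly finite-to-one. Fix a path
$\beta$ and a lift of it from $R$ to $R'$. If $\beta(\gamma)=\beta$, then after a
deck transformation \eqref{eq:return} holds with these $R$ and $R'$. Project to
$\check M$. There $\bar g$ carries the section over $R$ to a section that meets
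the compact set obtained by flowing the section over $R'$ for times in $[-C,C]$.
Up to the group action there are finitely many such compact sets. So by
Lemma~\ref{lem:time}(1), and since rectangles have trivial stabilizers, the
number of possibilities for $\bar g$ is bounded independently of $\beta$. By
Fact~\ref{fact:flow}(3), $\bar g$ determines $\gamma$. This proves the claim.

It remains to count the paths of weight at most $L$ in $\Phi_W$. Each component
of $\Phi_W$ is strongly connected, so for some constant $K'$ every such path
extends to a cycle of weight at most $L+K'$. That cycle has $O(L)$ edges, and
hence $O(L^2)$ subpaths. The second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growth}]
If $\OO_W$ is empty, every cycle of $\Phi_W$ is peripheral. By
Proposition~\ref{prop:coding}(1), $\Phi_W$ is then a possibly empty disjoint
union of circles $c$, and $V_W^\xi=\prod_c(1-u^{\xi(c)})$, as stated in the
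introduction.

Otherwise $\Phi_W$ is nonempty and $N(L)\ge1$ for large $L$. By
Theorem~\ref{th:PF}, $Z(L)^{1/L}$ converges to the reciprocal $\lambda$ of the
smallest positive root of $V_W^\xi$. For large $L$,
Proposition~\ref{prop:count} gives
\[
\frac{Z(L)}{2KL}\le N(L)\le KL^2\,Z(L+K).
\]
Hence $N(L)^{1/L}\to\lambda$ as well.

If $W$ contains only finitely many primitive closed orbits, then $N(L)=O(L)$ and
$\lambda=1$. Suppose that it contains infinitely many. Each has a multiple of the
form $\gamma(c)$ with $c$ in $\Phi_W$, and multiples of a single cycle give
multiples of a single orbit. So $\Phi_W$ has infinitely many primitive cycles. It
is therefore not a disjoint union of circles, and $\lambda>1$ by
Theorem~\ref{th:PF}.
\end{proof}

\end{document}
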